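\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\br}{\mathbf R}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wf}{\operatorname{WF}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\subr}{\operatorname{Sub}_r(\Psi)}
\newcommand{\mn}[1]{\Vert#1\Vert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\wde}{\langle\delta\rangle}
\newcommand{\ls}{\lesssim}

\begin{document}

\title[Operators of subprincipal type]{Solvability of operators of subprincipal type:\\ a counterexample and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we examine Dencker's theorem that condition $\subr$ gives microlocal solvability with a loss of $5/2$ derivatives. The theorem is false as stated: we construct a second order differential operator on $\br^4$ which satisfies the condition and is not solvable. We then prove the theorem, with the same loss, under one more inequality on the lower order terms. This covers every operator in the normal form for which Dencker derives his estimate. The proof needs no adapted metric and does not quote the solution of the Nirenberg--Treves conjecture. It rests on a weight defined by inscribed balls and on a pointwise division of the multiplier by the symbol.
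\end{abstract}

\maketitle

\section{Introduction}

We study a properly supported classical pseudodifferential operator $P\in\Psi^m_{cl}(X)$, $\dim X=n$, near a double characteristic point. It is called \emph{solvable} at a compactly based cone $K\subset T^*X\setminus0$ if there is an $N$ such that each $g\in H^{loc}_{(N)}$ equals some $Pu$, $u\in\mathcal D'$, up to a distribution whose wave front set avoids $K$. In that case \cite[Lemma~26.4.5]{H} gives, for each open $Y\Subset X$ with $K\subset T^*Y$, constants $s$, $C$ and a pseudodifferential operator $E$ with $\wf(E)\cap K=\emptyset$ such that
\begin{equation}\label{solvest}
\mn u_{(-N)}\le C\big(\mn{P^*u}_{(s)}+\mn u_{(-N-n)}+\mn{Eu}\big),\qquad u\in C_0^\infty(Y).
\end{equation}
The number $s+m+N$ is the loss of derivatives, and $E$ may be vector valued. Solvability and the loss are unchanged by elliptic factors and by conjugation with elliptic Fourier integral operators, see \cite[Proposition~26.4.4]{H}.

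For operators of principal type, Dencker \cite{D1} proved that the Nirenberg--Treves condition $(\Psi)$ implies solvability, and Lerner \cite{L2} brought the loss down to $3/2$. At double characteristics the subprincipal symbol $p_s$ enters, as in the work of Mendoza and Uhlmann \cite{MU} and in \cite{D3}. Condition $\subr$ of \cite{D4} requires the following near a point $w_0$, after multiplication by an elliptic factor.
\begin{itemize}
\item[(a)] The principal symbol is real and vanishes to second order on a nonradial involutive manifold $\Sigma_2\ni w_0$, with nondegenerate transversal Hessian.
\item[(b)] $\re p_s$ is constant on the leaves of $\Sigma_2$, and its Hamilton field on the space of leaves is neither zero nor radial.
\item[(c)] $\im p_s$ does not take both signs on a leaf, and its sign does not pass from $-$ to $+$ along this field.
\end{itemize}
In \cite{D4}, (c) is also expressed by means of limit bicharacteristics in $\Sigma_2$. Both versions hold trivially if $\im p_s\ge0$ on $\Sigma_2$.

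The main theorem of \cite{D4} asserts that $\subr$ implies solvability near $w_0$ with a loss of $5/2$ derivatives. \emph{This cannot be proved at full strength, because it is false.}

\begin{thm}\label{counter}
There is a function $0\le a\in C^\infty(\br^2)$ such that
\begin{equation}\label{example}
P=D_t+D_{x_1}^2+D_{x_2}^2+ia(x)D_z+it(x_1D_{x_2}-x_2D_{x_1})
\end{equation}
satisfies $\subr$ near the point $w_0\in T^*_0\br^4$ with $(\xi,\tau,\zeta)=(0,0,1)$, but is not solvable at any compactly based cone containing $w_0$.
\end{thm}

The last term in \eqref{example} is invisible to $\subr$, since its symbol vanishes on $\Sigma_2=\{\xi=0\}$. A correct statement has to restrict such terms, and we do this in coordinates. Let $(x,y)\in\br^d\times\br^\nu$, $n=d+\nu$, with dual variables $(\xi,\eta)$. Put $t=y_1$, $\tau=\eta_1$, and let $e$ be the unit vector in the $t$ direction.

\begin{defn}\label{normal}
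We say that $P\in\Psi^2_{cl}$ is in \emph{normal form} at $w_0=(0,0;0,\eta_0)$ if the Weyl symbol $q_2+q_1+q_0+\dots$ of $P^*$ has these properties in a conical neighborhood of $w_0$. The term $q_2$ is real and vanishes to second order at $\xi=0$, the matrix $\partial_\xi^2q_2(w_0)$ is invertible, and $q_1|_{\xi=0}=\tau+if(x,y,\eta)$ with $f$ real and
\begin{equation}\label{psi}
f(x,y,\eta)>0\implies f(x',y+se,\eta)\ge0\qquad\text{for all $x'$ and $s\ge0$.}
\end{equation}
We then put $c_0=\im q_0|_{\xi=0}$ and $c_j=\im\partial_{\xi_j}q_1|_{\xi=0}$ for $1\le j\le d$.
\end{defn}

This is just (a)--(c) written in homogeneous symplectic coordinates with $\Sigma_2=\{\xi=0\}$ and $\re p_s=\tau$ on $\Sigma_2$. By the theorems of Darboux and Egorov, every operator satisfying $\subr$ can be given a normal form.

\begin{thm}\label{main}
Let $P\in\Psi^m_{cl}(X)$ satisfy $\subr$ near $w_0$. Assume that in some normal form we have, near $w_0$,
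\begin{equation}\label{levi}
\sum_{j=0}^dc_j^2\le C\big(|f|+|\partial_yf|^2+|\partial_\eta f|^2\big)\qquad\text{when $|\eta|=1$.}
\end{equation}
Then $P$ is solvable near $w_0$, and \eqref{solvest} holds with a loss of $5/2$ derivatives.
\end{thm}

Condition \eqref{levi} is automatic unless $f$ vanishes to second order at $w_0$. It also holds if $c_0=0$ and the other $c_j$ are smooth linear combinations of the components of $\partial_\eta f$. That is the case treated in Sections~3--8 of \cite{D4}, so Theorem~\ref{main} contains the solvability result of those sections.

The gap in \cite{D4} is in Section~2, which claims that this case can always be reached by changing variables along the leaves. By our two theorems, it cannot be reached for \eqref{example}. Informally, $\Delta_x+V\cdot\nabla_x$, with $V$ real, is symmetric for some smooth density only when $V$ is a gradient, and the rotation field is not one. We do not claim that \eqref{levi} is necessary, and we do not know whether it can be dropped when $d=1$.

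Several ingredients are borrowed. Using the signed distance as a multiplier, corrected by a time integral of a weight, is due to Dencker \cite{D1}, with refinements by H\"ormander and Lerner, see \cite{L2,D2}. Wick multipliers come from Lerner \cite{L1}, and the commutator with $Lx\cdot\xi$ comes from \cite{D4}. The counterexample combines two known effects. Complex first order terms make Schr\"odinger waves grow along trajectories, as studied by Mizohata \cite{M} and Ichinose \cite{I}, and a very strong absorbing potential reflects like a wall.

The simplification in the proof of Theorem~\ref{main} has three sources.
\begin{itemize}
\item The weight is a sum of two \emph{monotone} functions, defined by the balls contained in the two sign regions. One application of Taylor's formula to a single ball replaces the comparison of zero sets at different times.
\item The lower bound follows from a pointwise inequality and one integration by parts. This replaces the adapted metric, its partition of unity and the composition formulas for Wick operators.
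\item The Schr\"odinger commutator estimate is kept apart from the multiplier estimate, so no cross terms occur.
\end{itemize}
Beyond the standard facts recalled above, we only use the basic pseudodifferential calculus and the Calder\'on--Vaillancourt theorem.

\section{The counterexample}

Let $(r,\theta)$ be polar coordinates for $x\in\br^2$. Put $\vartheta(s)=\exp(-s^{-1/10})$ for $s>0$ and $\vartheta(s)=0$ otherwise, and let
\[
a(x)=e^{-1/r}\,\vartheta(\sin(1/r)),\qquad a(0)=0 .
\]
Then $a\ge0$ is smooth with bounded derivatives. It vanishes on the annuli $(2j-1)\pi\le1/r\le2j\pi$, $j\ge1$, which shrink to the origin. Near each such annulus $\Omega$, and outside it,
\begin{equation}\label{wall}
a(x)\ge c_\Omega\exp\big(-\dist(x,\Omega)^{-1/10}\big),\qquad c_\Omega>0.
\end{equation}
The operator \eqref{example} has principal symbol $|\xi|^2$, and $p_s=\tau+ia(x)\zeta$ on $\Sigma_2$. Thus (a) and (b) hold, and (c) holds since $\im p_s\ge0$ when $\zeta>0$. The adjoint is
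\[
P^*=D_t-\Delta_x-iaD_z-itD_\theta .
\]

\begin{proof}[Proof of Theorem~\ref{counter}]
Suppose that \eqref{solvest} holds with $0\in Y$ and $w_0\notin\wf(E)$. Take $0<\varepsilon<1/2$ so that the box $|t|,|x|,|z|\le\varepsilon$ lies in $Y$, and $\wf(E)$ has no point over it with $|(\xi,\tau)|\le\varepsilon\zeta$. Fix one annulus $\Omega=\{r\in I\}$ inside $|x|<\varepsilon$. Let $k$ be a large integer and
\[
\lambda=\exp(k^{9/10}).
\]
We call a quantity \emph{negligible} if it is $O(\lambda^{-j})$ for every $j$. Observe that $e^{-ck}$ is negligible for $c>0$, and that every power of $k$ is $O(\lambda^{1/4})$.

\emph{Step 1: an exact solution.} Let $v_0=\phi(r)e^{ik\theta}$, where $\phi$ is a fixed smooth function supported in the interior of $I$ and $\mn{v_0}=1$. Put $H=-\Delta_x-i\zeta a$. For $\re\zeta\ge0$ the operator $-iH=i\Delta_x-\zeta a$ generates a contraction semigroup on $L^2(\br^2)$. It commutes with rotations and is holomorphic in $\zeta$. Define
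\[
v=e^{-i(t+1)H}v_0,\qquad |t|\le1,
\]
so that $(D_t+H)v=0$ and $D_\theta v=kv$. From now on $\lambda\le\zeta\le2\lambda$. Since $a=0$ near $\supp v_0$, we have $H^jv_0=(-\Delta_x)^jv_0$. Together with Cauchy's inequalities in the half plane, this gives
\begin{equation}\label{vest}
\mn{H^jv}\le C_jk^{2j},\qquad \mn{\partial_\zeta^jv}\le j!\,\lambda^{-j}.
\end{equation}
The inequality $\mn w_{(l+2)}\le C_l(\mn{Hw}_{(l)}+\lambda\mn w_{(l)})$ gives $\mn{H^jv}_{(2l)}\le C_{jl}k^{2j}\lambda^l$ by induction on $l$. By interpolation,
\begin{equation}\label{vder}
\mn{D_{t,x}^\beta v}\le C_\beta\lambda^{|\beta|/2}.
\end{equation}

\emph{Step 2: $v$ is negligible where $a>0$.} For real $\chi$ we have
\begin{equation}\label{green}
(Hw,\chi^2w)=\mn{\chi\nabla w}^2+2(\chi\nabla w,w\nabla\chi)-i\zeta\mn{a^{1/2}\chi w}^2 .
\end{equation}
Let $K_0$ be compact, and let $K_1\subset\{a>0\}$ be a compact neighborhood of it. Take $\chi\in C_0^\infty(K_1)$ equal to $1$ on $K_0$, and subtract the imaginary part of \eqref{green} from the real part. This gives
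\[
\mn w_{L^2(K_0)}\le C\lambda^{-1/2}\big(\mn{Hw}_{L^2(K_1)}+\mn w_{L^2(K_1)}\big).
\]
Iterating $j$ times and using \eqref{vest}, we get $\mn v_{L^2(K_0)}\le C_j\lambda^{-j/2}k^{2j}$. Thus $\mn v_{L^2(K_0)}$ is negligible.

\emph{Step 3: $v$ survives in $\Omega$.} Write $v=g(r)e^{ik\theta}$. By \eqref{vest} and \eqref{green} with $\chi=1$,
\[
\mn{\nabla v}^2+\zeta\mn{a^{1/2}v}^2\le Ck^2 .
\]
Let $r_0$ be an endpoint of $I$ and $\ell=k^{-8}$. Outside $I$, at distances between $\ell$ and $2\ell$ from $r_0$, \eqref{wall} gives $\zeta a\ge c_\Omega\exp(k^{9/10}-k^{4/5})\ge\ell^{-2}$. So $|g|\le Ck\ell^{1/2}$ at one of these points. The bound on $\nabla v$ then gives
\[
|g(r_0)|\le Ck\ell^{1/2}=Ck^{-3}.
\]
On $I$ we have $e^{-ik\theta}Hv=-g''-g'/r+k^2g/r^2$. Hence $\mn{g''}_{L^2(I)}\le Ck^2$ and $|g'(r_0)|\le Ck^2$. Since $\partial_tv=i\Delta_xv$ in $\Omega$, Green's formula yields
\[
\big|\partial_t\mn v^2_{L^2(\Omega)}\big|\le C\sum_{r_0\in\partial I}|g(r_0)g'(r_0)|\le C/k .
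\]
Therefore $\mn v_{L^2(\Omega)}\ge1/2$ for $|t|\le1$ when $k$ is large.

\emph{Step 4: the quasimode.} Take $0\ne\psi\in C_0^\infty(1,2)$ and put
\[
u_0=e^{-kt^2/2}\lambda^{-1/2}\int e^{iz\zeta}\psi(\zeta/\lambda)\,v\,d\zeta .
\]
Then $P^*u_0=0$ for $|t|<1$, because $(D_t-itk)e^{-kt^2/2}=0$. By \eqref{vest} and \eqref{vder} we have, in $L^2(|t|<1)$,
\begin{equation}\label{uder}
\mn{z^ju_0}\le C_j\lambda^{-j},\qquad\mn{D_{t,x}^\beta D_z^ju_0}\le C_{\beta j}\lambda^{|\beta|/2+j}.
\end{equation}
Let $\chi_0\in C_0^\infty(-\varepsilon,\varepsilon)$ equal $1$ near $0$. Let $\chi_1\in C_0^\infty(|x|<\varepsilon)$ equal $1$ near $\Omega$, with $a>0$ on $\supp d\chi_1$. Put $\chi=\chi_0(t)\chi_1(x)\chi_0(z)$ and $u=\chi u_0$.

The function $u_0$ is negligible in $L^2$ where $|t|\ge c>0$, where $|z|\ge c$, and where $x\in K_0\Subset\{a>0\}$. Interpolation with \eqref{uder} shows that both
\[
P^*u=[P^*,\chi]u_0\qquad\text{and}\qquad u-\chi_0(t)\chi_1(x)u_0
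\]
are negligible in all Sobolev norms. Step~3 gives $\mn u\ge ck^{-1/4}$.

By \eqref{uder}, up to a term negligible in all Sobolev norms, $\hat u$ is supported where $|(\xi,\tau)|\le\lambda^{3/4}$ and $\lambda\le\zeta\le2\lambda$. Thus $\mn{Eu}$ is negligible, and $\mn u_{(l)}$ is comparable to $\lambda^l\mn u$ for each $l$. Now \eqref{solvest} gives $\lambda^{-N}\le C\lambda^{-N-4}$, which fails for large $k$.
\end{proof}

\section{The preparation}\label{prep}

In the rest of the paper we prove Theorem~\ref{main}. We may assume that $P$ is in normal form and satisfies \eqref{levi}, and we shall obtain \eqref{solvest} with $N=0$ and $s=1/2$. Put
\[
D_0=\operatorname{Id},\qquad D_j=D_{x_j}\quad(1\le j\le d),\qquad\tn u^2=\sum_{j=0}^d\mn{D_ju}^2 .
\]
Expand $q_2$, $q_1$ and $q_0$ at $\xi=0$ by Taylor's formula. We find that near $w_0$ the operator $P^*$ has the same symbol, modulo $S^{-\infty}$, as
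\begin{equation}\label{Q}
\begin{gathered}
Q=D_t+if^w+A+i\sum_{j=0}^dc_j^wD_j+\sum_{j,k=0}^dD_jr_{jk}^wD_k,\\
A=\sum_{j,k=0}^dD_ja_{jk}^wD_k .
\end{gathered}
\end{equation}
Here $r_{jk}\in S^{-1}$, the symbols $a_{jk}=a_{kj}\in S^0$ are real, and the principal part of $(a_{jk})_{j,k\ge1}$ is invertible at $w_0$. In fact, the ordering of the factors only produces real terms of order $0$, which go into $a_{00}$, and terms which go into the $r_{jk}$. Thus $A$ is symmetric.

We cut off $f$, $c_j$, $a_{jk}$ and $r_{jk}$ to a small conical neighborhood of $w_0$ and to large frequencies. For $f$ and the $c_j$ we use a common factor $\chi(x,y,\eta)\in[0,1]$ which is the square of a cutoff function. Then \eqref{psi} holds globally, and
\begin{equation}\label{levi1}
c_j^2\le C\big(|f|/|\eta|+|\partial_yf|^2/|\eta|^2+|\partial_\eta f|^2\big).
\end{equation}
Indeed, with homogeneous gradients and $f$ scaled to order $0$, we have $|\nabla\chi|^2\le C\chi$. Hence $\chi^2|\nabla f|^2\le2|\nabla(\chi f)|^2+C|\chi f|$. Further cutoffs of this kind preserve \eqref{psi} and \eqref{levi1} for the same reason.

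The operators $f^w$ and $c_j^w$ act in $y$, with $x$ as a parameter. Composed with operators microlocalized near $w_0$, they obey the usual calculus \cite[Theorem~18.1.35]{H}.

\section{The microlocal estimate}

Condition \eqref{psi} is only used to control $f^wu$, and for this we can afford an error $C\tn u$ with any constant.

\begin{prop}\label{micro}
There are $T>0$ and $C$ such that
\begin{equation}\label{microest}
\mn{f^wu}\le C\big(\mn{Qu}_{(1/2)}+\tn u\big)
\end{equation}
for all $u\in C_0^\infty(\br^n)$ supported where $|t|\le T/2$.
\end{prop}

\begin{proof}[Proof that Proposition~\ref{micro} gives Theorem~\ref{main}]
Let $L$ be the inverse of the principal part of $(a_{jk})_{j,k\ge1}$ at $w_0$, and put $M=(Lx\cdot\xi)^w$. This operator is symmetric and commutes with $D_t$. Moreover,
\[
i[A,M]=\sum_{j,k=0}^dD_je_{jk}^wD_k,\qquad e_{jk}\in S^0,
\]
where $(e_{jk})_{j,k\ge1}$ has principal part $2\operatorname{Id}$ at $w_0$. This follows since $i[D_x,M]=LD_x$ and the Poisson brackets $\{a_{jk},Lx\cdot\xi\}$ vanish where $x=\xi=0$.

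Fix a small conical neighborhood $\Gamma$ of $w_0$ in which $Q$ and $P^*$ agree. Let $\Phi\in\Psi^0$ be properly supported, with $\wf(\Phi)\subset\Gamma$ and $w_0\notin\wf(1-\Phi)$. We choose it so that $v=\Phi u$ always has compact support in $|t|\le T/2$, $|x|\le\varepsilon$. Below, $C$ is independent of $\varepsilon$, while $C_\Phi$ may depend on $\Phi$.

Recall that an operator of order $0$ with principal symbol bounded by $\epsilon$ satisfies $\mn{Rv}\le2\epsilon\mn v+C\mn v_{(-1)}$. If $\Gamma$ is small, this gives for $j,k\ge1$
\[
\mn{(e_{jk}^w-2\delta_{jk})D_kv}\le d^{-1}\mn{D_kv}+C\mn v+C_\Phi\mn u_{(-n)} .
\]
It follows that
\[
2\im\big((D_t+A)v,Mv\big)=(i[A,M]v,v)\ge\tn v^2-\big(C\mn v+C_\Phi\mn u_{(-n)}\big)\tn v .
\]
Poincar\'e's inequality in $x$ gives $\mn v+\mn{Mv}\le C\varepsilon\tn v$. Hence
\[
\tn v\le C\varepsilon\big(\mn{(D_t+A)v}+\tn v\big)+C_\Phi\mn u_{(-n)} .
\]
Since $D_jr_{jk}^w$ is bounded, \eqref{Q} and \eqref{microest} give
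\[
\mn{(D_t+A)v}\le\mn{Qv}+\mn{f^wv}+C\tn v\le C\big(\mn{Qv}_{(1/2)}+\tn v\big).
\]
For a fixed small $\varepsilon$ we conclude that $\mn v\le C(\mn{Qv}_{(1/2)}+\mn u_{(-n)})$.

Now $Q\Phi=\Phi P^*+[P^*,\Phi]$ modulo a smoothing operator, and $u=v+(1-\Phi)u$. This proves \eqref{solvest} with $N=0$, $s=1/2$ and
\[
E=\big(1-\Phi,\ \langle D\rangle^{1/2}[P^*,\Phi]\big).
\]
If $Y$ is small, the term $\mn u_{(-n)}$ can be absorbed. By the Hahn--Banach theorem, every $g\in L^2$ then equals $Pu_1+E^*u_2$ in $Y$, with $u_1\in H_{(-1/2)}$ and $u_2\in L^2$. Since $w_0\notin\wf(E)$, this gives solvability near $w_0$.
\end{proof}

Next we reduce Proposition~\ref{micro} to a semiclassical estimate. For $0<h\le1$, let $S_h$ be the class of symbols $a$ such that each derivative containing $l$ differentiations in the frequency variables is $O(h^l)$.

\begin{prop}\label{semi}
Let $f(x,y,\eta)$ be real and satisfy \eqref{psi} globally, with $hf(x,\cdot)$ bounded in $S_h$ uniformly in $x$. There are $T,h_0>0$, depending only on these bounds, with the following property. For $h\le h_0$ there is a self-adjoint operator $b$ on $L^2(\br^\nu)$, independent of $x$, such that
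\begin{equation}\label{bprop}
\mn b\le Ch^{-1/2},\qquad\mn{[b,a^w]}\le Ch^{1/2}\quad\text{for $a(x,y,\xi,\eta)\in S_h$,}
\end{equation}
and, for every $x$ and every $u\in\mathcal S(\br^\nu)$ supported where $|t|\le T$,
\begin{multline}\label{semiest}
h^{1/2}\big(\mn u^2+\mn{f^wu}^2+\mn{bu}^2\big)+h^{-1/2}\mn{c^wbu}^2\\
\le C\im\big((D_t+if^w)u,bu\big).
\end{multline}
Here $c(y,\eta)\in S_h$ is any real symbol which, for this $x$, satisfies
\begin{equation}\label{adm}
c^2\le C\big(h|f|+h^2|\partial_yf|^2+|\partial_\eta f|^2\big).
\end{equation}
The constants depend only on the bounds for $f$, $a$ and $c$.
\end{prop}

Observe that \eqref{semiest} implies $\mn u\le Ch^{-1/2}\mn{(D_t+if^w)u}$. This is the estimate behind the loss of $3/2$ derivatives in \cite{L2}, so it is reproved here. Proposition~\ref{semi} is proved in Section~\ref{mult}.

\begin{proof}[Proof that Proposition~\ref{semi} gives Proposition~\ref{micro}]
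Let $h$ run through the numbers $2^{-l}\le h_0$. Take a real $\varphi\in C_0^\infty(\br^\nu\setminus0)$ with $\sum_h\varphi(h\eta)^2=1$ for large $\eta$. Let $\psi\in C_0^\infty(\br^\nu\setminus0)$ be the square of a cutoff function, equal to $1$ near $\supp\varphi$. Put $\varphi_h=\varphi(hD_y)$ and $\psi_h=\psi(hD_y)$. For a symbol $a$ write $a_h=\psi(h\eta)a$, and let $A_h$ be $A$ with the coefficients $a_{jk,h}$.

By Section~\ref{prep}, Proposition~\ref{semi} applies to $f_h$. Condition \eqref{adm} holds for the finitely many symbols
\begin{equation}\label{clist}
c=c_{j,h}\qquad\text{and}\qquad c=h\partial_{y_l}f_h .
\end{equation}
If $a$ is one of the symbols in \eqref{Q} and has order $\mu$, the calculus gives, in operator norm,
\begin{gather*}
\varphi_ha^w=\big(a_h^w\varphi_h+[\varphi_h,a_h^w]\big)\psi_h+O(h^\infty),\\
\mn{a_h^w}=O(h^{-\mu}),\qquad\mn{[\varphi_h,a_h^w]}=O(h^{1-\mu}),\\
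i[\varphi_h,f_h^w]=\sum_l(h\partial_{y_l}f_h)^w(\partial_l\varphi)(hD_y)+O(h).
\end{gather*}
Let $u_h=\chi(t)\varphi_hu$, where $\chi\in C_0^\infty(-T,T)$ equals $1$ near $[-T/2,T/2]$. By the support condition on $u$, the function $(1-\chi)\varphi_hu$ and its first derivatives are $O(h^\infty)\tn u$ in $L^2$. Applying $\varphi_h$ to $Qu$, we therefore obtain
\begin{equation}\label{dyadic}
(D_t+if_h^w+A_h)u_h=\varphi_hQu+\sum_cc^wv_c+h\sum_{j=0}^dD_jv_j .
\end{equation}
Here $c$ runs through \eqref{clist}, and
\[
\mn{v_c}+\mn{v_j}+\tn{u_h}+\mn{\varphi_hf^wu-f_h^wu_h}\le Cn_h,\qquad n_h=\tn{\psi_hu}+h\tn u .
\]

We pair \eqref{dyadic} with $bu_h$. Since $b$ commutes with the $D_j$, \eqref{bprop} gives
\begin{gather*}
|\im(A_hu_h,bu_h)|\le\tfrac12\sum_{j,k}\big|([b,a_{jk,h}^w]D_ku_h,D_ju_h)\big|\le Ch^{1/2}n_h^2,\\
h|(D_jv_j,bu_h)|\le Ch^{1/2}n_h^2 .
\end{gather*}
The remaining terms are at most $\mn{\varphi_hQu}\,\mn{bu_h}+Cn_h\sum_c\mn{c^wbu_h}$. Now use \eqref{semiest}, integrated in $x$ and summed over $c$, and absorb the norms containing $b$ on the left. We get
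\[
\mn{f_h^wu_h}^2\le C\big(h^{-1}\mn{\varphi_hQu}^2+n_h^2\big).
\]
The same bound then holds for $\mn{\varphi_hf^wu}^2$. We have $\sum_hn_h^2\le C\tn u^2$, and the part of $f^wu$ with bounded $\eta$ is $O(\mn u)$. Summation gives \eqref{microest}.
\end{proof}

\section{Properties of the symbol}

From now on $f$ is as in Proposition~\ref{semi}. We make the symplectic dilation $w=(h^{-1/2}y,h^{1/2}\eta)\in\br^{2\nu}$, so that $t=h^{1/2}w_1$ and
\[
|\partial_w^\beta f|\le C_\beta h^{|\beta|/2-1}.
\]
Thus $|f'|\ls h^{-1/2}$, $|f''|\ls1$ and $|f'''|\ls h^{1/2}$. The constants implied by $\ls$ depend only on the symbol bounds and the dimension, and not on $h$, $x$ or $T$. Define the closed sets
\[
X_\pm=\{w:\ \pm f(x,w\pm se)\ge0\text{ for all $x$ and all $s\ge0$}\}.
\]
Condition \eqref{psi} says that $X_+\cup X_-=\br^{2\nu}$. In particular, $\pm f(x,w)>0$ implies $w\in X_\pm$. Clearly $X_\pm\pm se\subset X_\pm$ for $s\ge0$. Put
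\[
\delta=\min\big(h^{-1/2},\dist(w,X_-)\big)-\min\big(h^{-1/2},\dist(w,X_+)\big),\qquad\wde=1+|\delta| .
\]
This signed distance is independent of $x$, nondecreasing in $t$, and Lipschitz with constant $1$. We have $\delta f\ge0$, and $f=0$ where $\delta=0$.

Now fix $x$. Let $\alpha_0=f/\delta$ where $\delta\ne0$, and $\alpha_0=|f'|$ where $\delta=0$. With $|f''|$ denoting the operator norm, put
\[
\kappa=|f''|+h^{1/2}\wde,\qquad\alpha=\alpha_0+\kappa/\wde,\qquad N=|f'|+\kappa .
\]
Then $\kappa\ls1$, and $|f''|\ls\kappa(w)$ within distance $|\delta(w)|$ of $w$. Directly from the definitions,
\begin{equation}\label{triv}
|f-\alpha\delta|\le\kappa,\qquad\alpha\wde=\alpha_0+|f|+\kappa,\qquad\alpha\ge h^{1/2}.
\end{equation}

\begin{lem}\label{quot}
The function $\alpha$ is Lipschitz continuous, and
\begin{gather}
\big|\alpha-|f'|\big|\ls\kappa\wde,\qquad\alpha\wde\ls|f|+N,\qquad\alpha\ls h^{-1/2},\label{q1}\\
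N^2/\alpha\ls|f'|+\wde,\label{q2}\\
|\nabla(f'/\alpha)|\ls\kappa/\alpha\qquad\text{almost everywhere.}\label{q3}
\end{gather}
\end{lem}

\begin{proof}
Let $0<\delta(w)<h^{-1/2}$, let $z$ be a nearest point of $X_-$, and put $\omega=(w-z)/\delta$. On the closed ball with center $w$ and radius $\delta$ we have $f\ge0$, and $f(z)=0$. Hence $f'(z)=\beta\omega$ with $\beta\ge0$. Taylor's formula gives $f(w)=\beta\delta+O(\kappa\delta^2)$ and $f'(w)=\beta\omega+O(\kappa\delta)$. Also $\nabla\delta=\omega$ if $\delta$ is differentiable at $w$. Thus
\begin{equation}\label{q4}
\big|\alpha_0-|f'|\big|\ls\kappa|\delta|,\qquad|f'-\alpha_0\nabla\delta|\ls\kappa|\delta|,
\end{equation}
the second almost everywhere. The case $-h^{-1/2}<\delta<0$ is symmetric. When $|\delta|=h^{-1/2}$, \eqref{q4} holds because $\kappa\ge1$ and $\alpha_0+|f'|\ls h^{-1/2}$. The first inequality in \eqref{q4} is trivial when $\delta=0$. It gives \eqref{q1}, where we use that $\alpha_0\le|f|$ if $|\delta|\ge1$.

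Where $\delta\ne0$ we have
\begin{equation}\label{q5}
\nabla\alpha_0=(f'-\alpha_0\nabla\delta)/\delta=O(\kappa).
\end{equation}
By \eqref{q4}, the function $\alpha_0-|f'|$ is continuous and vanishes where $\delta=0$. So it is Lipschitz on $\br^{2\nu}$, and its gradient vanishes almost everywhere on that set. Hence $|\nabla\alpha_0|\ls\kappa$ almost everywhere.

Next we prove a form of Glaeser's inequality: at each point,
\begin{equation}\label{glaeser}
|f'|\le2\alpha_0\qquad\text{or}\qquad|f'|^2\ls\kappa|f| .
\end{equation}
We may assume $\delta\ne0$. Since $f$ does not change sign within distance $|\delta|$, we have $s|f'|\le|f|+C_0\kappa s^2$ for $0\le s\le|\delta|$. The choice $s=\min(|\delta|,|f'|/(2C_0\kappa))$ gives $s|f'|\le2|f|$, which is \eqref{glaeser}.

Since $|f|+\kappa\le\alpha\wde$, \eqref{glaeser} gives $N^2\ls\alpha(\alpha+\kappa\wde)$. Then \eqref{q2} follows from \eqref{q1}.

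For \eqref{q3} it suffices to prove $|f'||\nabla\alpha|\ls\kappa\alpha$. If $|f'|\le2\alpha_0$, then $|f'||\nabla\alpha_0|\ls\kappa\alpha_0$ at once. Otherwise \eqref{q5} and \eqref{glaeser} give
\[
|f'||\nabla\alpha_0|\le2|f'|^2/|\delta|\ls\kappa\alpha_0 .
\]
Finally, $|\nabla\kappa|\ls h^{1/2}\le\kappa/\wde$, so $|\nabla(\kappa/\wde)|\ls\kappa/\wde^2$. This suffices, because $|f'|\ls\alpha+\kappa\wde\ls\alpha\wde^2$.
\end{proof}

\section{The weight function}

The weight is small when both $X_+$ and $X_-$ contain a large ball near $w$.

\begin{defn}
Let $g_\pm(w)$ be the minimum of $h^{-1/2}$ and
\[
\inf_{\mathcal B}\frac{r^2}{r+R},\qquad r=1+\dist(w,\mathcal B),
\]
where $\mathcal B$ runs through the closed balls contained in $X_\pm$ with radius $0\le R\le h^{-1/2}$. Put $m=g_++g_-$.
\end{defn}

These functions are independent of $x$. By translating the balls, we see that $g_+$ is nonincreasing and $g_-$ is nondecreasing in $t$. The function $r\mapsto r^2/(r+R)$ has derivative in $[0,1]$, so the $g_\pm$ are Lipschitz with constant $1$. Moving $w$ by $z$ multiplies $r$ by at most $1+|z|$, so
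\begin{equation}\label{temp}
m(w+z)\le(1+|z|)^2m(w).
\end{equation}

\begin{lem}\label{msize}
We have $m\le2\wde$ and, for every $x$,
\begin{equation}\label{mest}
h^{1/2}\wde^2\ls m\ls\frac{\wde^2}{|f'|+\wde}.
\end{equation}
\end{lem}

\begin{proof}
Balls of radius $0$ give $g_\pm\le\wde$. For one of the two signs, every ball has $r\ge\wde$, and this gives the lower bound.

For the upper bound we may assume that $|f'(w)|\ge C\wde$ with $C$ large. Then $|\delta|<h^{-1/2}$, so $f$ has a zero $z$ with $|z-w|=|\delta|$, and $|f'(z)|\ge|f'(w)|/2$. Let $C_1$ be an upper bound for $|f''|$ and $h^{1/2}|f'|$. By Taylor's formula, $\pm f>0$ in the open ball with center $z\pm f'(z)/C_1$ and radius $|f'(z)|/C_1$. Its closure lies in $X_\pm$ and contains $z$. Hence $g_\pm\le C_1\wde^2/|f'(z)|$.
\end{proof}

The next lemma contains all the geometry that we need.

\begin{lem}\label{geom}
For every $x$ we have $\kappa^2/\alpha\ls m$.
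\end{lem}

\begin{proof}
Fix $w$ and a large constant $K$. By \eqref{triv},
\[
\kappa^2/\alpha\le\kappa\wde\ls h^{-1/2}.
\]
This proves the lemma if $m\ge h^{-1/2}/2$. By \eqref{mest}, it also proves it if $|f''|\le Kh^{1/2}\wde$. In the remaining case $|f''|\ge\kappa/2$. Replacing $f$ by $-f$ and exchanging $X_\pm$ if necessary, we find a unit vector $v$ with
\[
f''(w)(v,v)\le-\kappa/2 .
\]
Choose a ball $\mathcal B\subset X_+$, with center $z_0$, such that $r^2/L\le2m<h^{-1/2}$, where $L=r+R$. Then $L\le3h^{-1/2}$. We shall show that $\kappa^2/\alpha\ls r^2/L$. Put $s=\epsilon\kappa L$, where $\epsilon$ is a small constant.

Suppose first that $r+\wde\le\epsilon s$. Choose the sign of $v$ so that $v\cdot(z_0-w)\ge0$. Since $|w-z_0|\le L$, we get
\[
|w+sv-z_0|\le(L^2+s^2)^{1/2}\le R+r+s^2/L .
\]
So $\mathcal B$ contains a point $w+sv+z$ with $|z|\le r+s^2/L\ls\epsilon s$. At this point $f\ge0$. Since $h^{1/2}s\le3\epsilon\kappa$, Taylor's formula at $w$ gives
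\[
0\le|f|+2s|f'|-\kappa s^2/4+C\epsilon\kappa s^2 .
\]
Here $|f|\le\alpha\wde\le\alpha s$, and $|f'|\le\alpha+C\epsilon\kappa s$ by \eqref{q1}. For small $\epsilon$ we obtain $\kappa s\ls\alpha$, that is, $\kappa^2/\alpha\ls1/L$.

Suppose next that $r+\wde>\epsilon s$, so that $\kappa L\ls r+\wde$. If $\delta\le1$, then $\wde\le2r$ and
\[
\kappa^2/\alpha\le\kappa\wde\ls r^2/L .
\]
If $\delta>1$, we add the two inequalities $f(w\pm\delta v)\ge0$ and get
\[
0\le2f(w)-\kappa\delta^2/2+Ch^{1/2}\delta^3 .
\]
Since $h^{1/2}\delta\le\kappa/K$, this gives $\kappa\delta\ls f/\delta\le\alpha$ when $K$ is large. Thus $\kappa^2L\ls\kappa r\wde\ls r\alpha$, which completes the proof.
\end{proof}

Because $g_\pm$ are monotone, the correction to $\delta$ is a plain integral. Use $t$ and $w'=(w_2,\dots,w_{2\nu})$ as coordinates. Let $\theta(t)=1/(4T)$ for $|t|\le2T$ and $\theta(t)=0$ otherwise, and put
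\[
\varrho(t,w')=\int_{-\infty}^t\theta(s)g_-(s,w')\,ds-\int_t^\infty\theta(s)g_+(s,w')\,ds .
\]
Since $\int\theta=1$, the monotonicity gives
\begin{equation}\label{rho}
|\varrho|\le m,\qquad\partial_t\varrho=\theta m .
\end{equation}
As $h^{1/2}m\le2$, the function $\varrho$ is Lipschitz in $w$, with a constant depending only on $T$.

\section{The Wick quantization}

In this section $(y,\eta)$ denotes the dilated variable $w$. We recall the classical wave packet transform, see \cite{F,L1}. Let
\[
\tau_wg(s)=e^{is\cdot\eta}g(s-y),\qquad Wu(w)=(u,\tau_w\phi),
\]
where $\phi$ is the positive multiple of $e^{-|s|^2/2}$ that makes $W$ an isometry from $L^2(\br^\nu)$ into $L^2(\br^{2\nu})$. For bounded real $B$ put $B^{Wick}=W^*BW$. Its Weyl symbol is the convolution of $B$ with $\pi^{-\nu}e^{-|w|^2}$. Therefore $[\partial_t,B^{Wick}]=(\partial_tB)^{Wick}$ if $B$ is Lipschitz.

For $u\in\mathcal S$ write
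\[
U=Wu,\qquad U_j=\partial_{y_j}U,\qquad U^\sharp(w)=\int|U(w+z)|(1+|z|)^{-2\nu-3}\,dz .
\]
Minkowski's inequality and \eqref{temp} give
\begin{equation}\label{mink}
\int(U^\sharp)^2\,dw\ls\mn u^2,\qquad\int m(U^\sharp)^2\,dw\ls\int m|U|^2\,dw .
\end{equation}

\begin{lem}\label{wick}
Let $\ell_j=\partial_{y_j}f-i\partial_{\eta_j}f$ and $\bar\partial_j=(\partial_{y_j}+i\partial_{\eta_j})/2$, and let $c$ be as in Proposition~\ref{semi}. Then $|U|+|U_j|\ls U^\sharp$ and
\begin{gather}
\Big|W(f^wu)-fU-\sum_j\ell_jU_j\Big|\ls\kappa U^\sharp,\label{w1}\\
|W(c^wu)|\ls(|c|+h^{1/2})U^\sharp.\label{w2}
\end{gather}
If $V$ is bounded and Lipschitz, then
\begin{equation}\label{w3}
W^*\big(VU_j+(\bar\partial_jV)U\big)=0 .
\end{equation}
\end{lem}

\begin{proof}
If $g$ stays in a bounded subset of $\mathcal S$, then
\[
|(u,\tau_wg)|=|(Wu,W\tau_wg)|\le\int|U(w+z)|\,|Wg(z)|\,dz\ls U^\sharp(w).
\]
This applies to $U$ and to $U_j=(u,\tau_w(s_j\phi))$.

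Next, $W(f^wu)(w)$ is the scalar product of $u$ with $\tau_w$ applied to $f(w+\cdot)^w\phi$. We expand $f(w+\cdot)$ to first order. The constant term gives $fU$. The linear term gives $\sum\ell_jU_j$, since $D_{s_j}\phi=is_j\phi$. The remainder and all its derivatives at $z$ are $O(\kappa(w)(1+|z|)^3)$, so its quantization maps $\phi$ into $\kappa(w)$ times a bounded subset of $\mathcal S$. This proves \eqref{w1}. Expanding $c$ to order zero gives \eqref{w2}, since its derivatives of positive order are $O(h^{1/2})$.

Finally, $i\partial_{\eta_j}Wv=(\partial_{y_j}+y_j)Wv$ for all $v\in\mathcal S$. It follows that $U_j\overline{Wv}=\bar\partial_j(U\overline{Wv})$, and an integration by parts gives \eqref{w3}.
\end{proof}

\section{The multiplier estimate}\label{mult}

The multiplier is
\[
b=B^{Wick},\qquad B=\delta+\epsilon\varrho,
\]
where the small constant $\epsilon>0$ is fixed by the next lemma, independently of $T$. The lemma says that on the transform side $bu$ is $f^wu$ divided by the positive function $\alpha$, up to harmless errors.

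\begin{lem}\label{div}
Fix $x$ and $u\in\mathcal S$, and put $F=W(f^wu)$. If $\epsilon$ is small enough, then $bu=W^*G$ with
\begin{equation}\label{divest}
|\alpha G-F|\le\tfrac12|F|+C(\alpha m)^{1/2}U^\sharp .
\end{equation}
Here $\epsilon$ and $C$ depend only on the symbol bounds for $f$.
\end{lem}

\begin{proof}
Put $V_j=\ell_j/\alpha$ and
\[
G=BU+\sum_j\big(V_jU_j+(\bar\partial_jV_j)U\big).
\]
Then $W^*G=bu$ by \eqref{w3}. By \eqref{triv}, \eqref{q3}, \eqref{rho} and \eqref{w1},
\[
|\alpha G-F|\le C\kappa U^\sharp+\epsilon\alpha m|U| .
\]
Lemma~\ref{geom} gives $\kappa\ls(\alpha m)^{1/2}$. For the last term, \eqref{q1} and \eqref{w1} give
\[
\alpha\wde|U|\ls(|f|+N)|U|\ls|F|+NU^\sharp .
\]
Since $m\le2\wde$, it follows that $\alpha m|U|\ls|F|+mN\wde^{-1}U^\sharp$. By \eqref{q2} and \eqref{mest},
\[
\frac{m^2N^2}{\wde^2}=\alpha m\cdot\frac{m}{\wde^2}\cdot\frac{N^2}{\alpha}\ls\alpha m .
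\]
This proves \eqref{divest} for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{semi}]
From \eqref{divest} we get the pointwise inequalities
\[
\re G\overline F\ge\frac{|F|^2}{4\alpha}-Cm(U^\sharp)^2,\qquad\alpha|G|^2\ls\frac{|F|^2}{\alpha}+m(U^\sharp)^2 .
\]
Since $(bu,f^wu)=(G,F)$, \eqref{mink} gives constants $\epsilon_1>0$ and $C_2$, independent of $T$, such that
\begin{equation}\label{lower}
\re(f^wu,bu)\ge\epsilon_1\int\Big(\frac{|F|^2}{\alpha}+\alpha|G|^2\Big)dw-C_2\int m|U|^2\,dw .
\end{equation}
Since $\partial_t\delta\ge0$, \eqref{rho} gives
\[
\im(D_tu,bu)=\frac12\int\partial_tB\,|U|^2\,dw\ge\frac{\epsilon}{8T}\int_{|t|\le2T}m|U|^2\,dw .
\]
Fix $T$ so that $\epsilon/(16T)\ge C_2+1$. If $u$ is supported where $|t|\le T$, Plancherel's formula in $\eta$ shows that
\[
\int_{|t|>2T}|U|^2\,dw\le e^{-T^2/h}\mn u^2 .
\]
As $h^{1/2}\ls m\ls h^{-1/2}$, the region $|t|\le2T$ carries at least half of $\int m|U|^2\,dw$ when $h\le h_0$. Adding \eqref{lower}, we obtain
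\begin{equation}\label{energy}
\mathcal E:=\int\Big(\frac{|F|^2}{\alpha}+\alpha|G|^2+m|U|^2\Big)dw\ls\im\big((D_t+if^w)u,bu\big).
\end{equation}

We have $h^{1/2}\le\alpha\ls h^{-1/2}$, $m\gtrsim h^{1/2}$ and $\mn{bu}\le\mn G$. So $\mathcal E$ dominates the first three terms in \eqref{semiest}. In the dilated variables, \eqref{adm} reads $c^2\ls h(|f|+|f'|^2)$. By \eqref{triv} and \eqref{q2},
\[
(c^2+h)/\alpha\ls h\big(\wde+|f'|+h^{-1/2}\big)\ls h^{1/2}.
\]
For $v\in\mathcal S$, \eqref{w2} and \eqref{mink} now give
\[
|(c^wbu,v)|=|(G,W(c^wv))|\le\mathcal E^{1/2}\Big(\int\frac{|W(c^wv)|^2}{\alpha}\,dw\Big)^{1/2}\ls h^{1/4}\mathcal E^{1/2}\mn v .
\]
Hence $h^{-1/2}\mn{c^wbu}^2\ls\mathcal E$, and \eqref{semiest} follows from \eqref{energy}.

It remains to check \eqref{bprop}. We have $\mn b\le\sup|B|\ls h^{-1/2}$. Since $B$ is Lipschitz, all derivatives of positive order of the Weyl symbol $\beta$ of $b$ are bounded, uniformly in $h$. After dilating $(x,\xi)$ like $(y,\eta)$, all derivatives of positive order of $a\in S_h$ are $O(h^{1/2})$. With $\sigma$ the symplectic form, the Weyl symbol of $ba^w-(\beta a)^w$ is
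\[
\int_0^1e^{is\sigma(D_{z},D_{z'})/2}\,\tfrac i2\sigma(D_z,D_{z'})\,\beta(z)a(z')\big|_{z'=z}\,ds .
\]
Only differentiated factors occur here, so this symbol and all its derivatives are $O(h^{1/2})$. The same holds for $a^wb-(\beta a)^w$. The Calder\'on--Vaillancourt theorem gives $\mn{[b,a^w]}\le Ch^{1/2}$. This proves Proposition~\ref{semi}, and with it Theorem~\ref{main}.
\end{proof}

\end{document}
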